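\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Anomalous subvarieties and isolation of cusps]{Anomalous subvarieties of holonomy varieties and higher order isolation of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
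Let $\M$ be an $n$-cusped hyperbolic $3$-manifold with holonomy variety $\X$. We study when $\X$ is covered by its anomalous subvarieties, that is, when $\X^{oa}=\emptyset$.

First, with no assumption on $\M$, we show that this forces a rational linear relation among certain minors of the Hessian of the Neumann--Zagier potential. For rationally independent cusp shapes, the relation gives an isolation of some order $k\le n/2$ between cusps, and a converse holds. Isolation of order $1$ is Jeon's weak geometric isolation.

Second, we show by examples that every order $2\le k\le n/2$ is needed. In particular Jeon's theorem, which asserts that order $1$ suffices, fails for every $n\ge4$.

Finally, we prove his conclusion under a much weaker condition on the cusp shapes when the anomalous subvarieties form a nonsingular foliation at the complete structure. This always happens for $n\le3$, and we characterize $\X^{oa}=\emptyset$ for all $3$-cusped manifolds.
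\end{abstract}
\maketitle

\section{Introduction}

\subsection{The motivating question}
Write $\G=\C^*$ and let $\X\subset\G^N$ be an irreducible variety. Following Bombieri, Masser and Zannier \cite{BMZ}, a component $\mathcal Y$ of the intersection of $\X$ with a coset $H$ of an algebraic subgroup is \emph{anomalous} if
\[
\dim\mathcal Y>\max(0,\ \dim\X+\dim H-N).
\]
Removing all such $\mathcal Y$ leaves a Zariski open set $\X^{oa}$. When $\X$ is defined over $\overline\Q$, Habegger \cite{Hab} bounded the height of the points of $\X^{oa}$ on algebraic subgroups of complementary dimension. Dehn fillings give points of this kind on holonomy varieties, so one wants to know when $\X^{oa}$ is empty for these varieties. See \cite{J1,J3} for applications.

All our hyperbolic $3$-manifolds are orientable, complete and of finite volume. Let $\M$ have $n$ cusps, with shapes $\tau_1,\dots,\tau_n$, and let $\X\subset\G^{2n}$ be its holonomy variety. Near the complete structure, the logarithmic holonomies $v_i$ of the longitudes are holomorphic functions of those of the meridians, $u=(u_1,\dots,u_n)$. Cusp $j$ is complete when $u_j=0$. For $E\subset[n]=\{1,\dots,n\}$, let $\X_E\subset\G^{2|E|}$ be the variety obtained by keeping the cusps outside $E$ complete (Section \ref{sec:hol}).

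The cusp shapes are \emph{rationally independent} if the $2^n$ products $\prod_{i\in S}\tau_i$, $S\subset[n]$, are linearly independent over $\Q$. For disjoint nonempty $A,B\subset[n]$, the cusps in $A$ are \emph{weakly geometrically isolated} (WGI) from those in $B$ if, with all other cusps complete, the $v_a$ ($a\in A$) do not depend on the $u_b$ ($b\in B$) \cite{J2}. When $A\cup B=[n]$ this is the strong geometric isolation of Neumann and Reid \cite{NR}.

For two cusps with rationally independent shapes, Jeon \cite{J1} proved that $\X^{oa}=\emptyset$ exactly when the cusps are strongly isolated. For two arbitrary cusps he found just one other possibility: $\X$ splits as a product of curves in monomial coordinates that mix the cusps \cite[Theorem 1.10]{J2}. His main assertion for general $n$ is the following.

\begin{statement}[{\cite[Theorem 1.8]{J2}}]\label{st:jeon}
If the cusp shapes of $\M$ are rationally independent and $\X^{oa}=\emptyset$, then some cusps of $\M$ are WGI from some others.
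\end{statement}

He also suggests that the assumption on the shapes may be unnecessary. We find that Statement \ref{st:jeon} is false for every $n\ge4$, we prove a sharp replacement for all $n$, and we weaken its hypothesis for $n\le3$.

\subsection{Main results}
Let $J=(\partial v_i/\partial u_j)$, which is half the Hessian of the Neumann--Zagier potential. For any matrix $Y$, let $Y[I,K]$ be the minor with rows $I$ and columns $K$. The empty minor is $1$.

\begin{definition}
Let $A,B\subset[n]$ be disjoint, with $|A|=|B|=k\ge1$. We say that $A$ and $B$ are \emph{isolated of order $k$} if $J[A,B]$ vanishes identically when the cusps outside $A\cup B$ are complete. Let $\kappa(\M)$ be the least $k$ for which such sets exist, and put $\kappa(\M)=\infty$ if there are none.
\end{definition}

The condition says that deforming the $k$ cusps of $B$ cannot move the $k$ cusps of $A$ independently. Some cusps of $\M$ are WGI from others if and only if $\kappa(\M)=1$. Here is our first main result.

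\begin{theorem}\label{thm:I}
Let $\M$ be an $n$-cusped hyperbolic $3$-manifold.
\begin{enumerate}
\item If $\X^{oa}=\emptyset$, there are disjoint $A,B\subset[n]$ with $|A|=|B|\ge0$ such that the functions
\begin{equation}\label{eq:family}
J[A\cup S,B\cup S],\qquad S\subset[n]\setminus(A\cup B),
\end{equation}
are linearly dependent over $\Q$.
\item Suppose the cusp shapes are rationally independent. If $\X^{oa}=\emptyset$, then $\kappa(\M)\le n/2$. More precisely, with $\min\emptyset=\infty$,
\begin{equation}\label{eq:kappa}
2\kappa(\M)=\min\{|E|:\ \emptyset\ne E\subset[n],\ \X_E^{oa}=\emptyset\}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) gives a finite sufficient test for $\X^{oa}\ne\emptyset$. It uses only the quartic terms of the potential and applies to any number of cusps, whatever their shapes (Corollary \ref{cor:test}). It extends the two-cusp test of \cite[Corollary 5.2]{J2}.

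The second main result shows that the bound in part (2) cannot be lowered.

\begin{theorem}\label{thm:II}
Let $2\le k\le n/2$. There are infinitely many $n$-cusped hyperbolic $3$-manifolds with rationally independent cusp shapes, $\X^{oa}=\emptyset$ and $\kappa=k$. In particular, Statement \ref{st:jeon} fails for every $n\ge4$.

For every $n\ge2$ there are also infinitely many $n$-cusped manifolds with rationally independent cusp shapes and $\kappa=\infty$, and hence with $\X^{oa}\ne\emptyset$.
\end{theorem}

We have $\X^{oa}=\emptyset$ exactly when some map $\X\to\G^m$, given by $m$ multiplicatively independent monomials, has image of dimension less than $\min(m,n)$ (Lemma \ref{lem:criterion}). Call $\X$ \emph{regularly degenerate} if such a map can be chosen with constant rank near the complete structure. The argument in \cite{J2} treats the fibre through the identity as a general fibre; see Lemma 4.3 there and the discussion before it. In our examples the dimension of that fibre jumps. The third main result treats the regular case with no condition on the shapes.

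Two cusps $i,j$ form an \emph{exceptional pair} if there are $g\in\mathrm{SL}_2(\Q)$ and a holomorphic germ $h$ such that, with $(\tilde u_j,\tilde v_j)=(u_j,v_j)g$ and all other cusps complete,
\[
v_i+\tilde v_j=h(u_i+\tilde u_j),\qquad v_i-\tilde v_j=h(u_i-\tilde u_j).
\]
This is the splitting found in \cite[Theorem 1.10]{J2}, with the determinant of $g$ made precise. Comparing linear terms shows that $\tau_i$ and $\tau_j$ then lie in one $\mathrm{SL}_2(\Q)$-orbit.

\begin{theorem}\label{thm:III}
Let $\M$ be any $n$-cusped hyperbolic $3$-manifold.
\begin{enumerate}
\item If $\X$ is regularly degenerate, then some two cusps are WGI or form an exceptional pair.
\item If $n\le3$ and $\X^{oa}=\emptyset$, then $\X$ is regularly degenerate.
\item Let $n=3$. Then $\X^{oa}=\emptyset$ if and only if, after renumbering the cusps, there are a nonzero rational form $w=pu_3+qv_3$ and a holomorphic germ $h$ such that
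\[
v_1=h(u_1,w)\qquad\text{or}\qquad v_1\pm\tilde v_2=h(u_1\pm\tilde u_2,w),
\]
where $(\tilde u_2,\tilde v_2)=(u_2,v_2)g$ for some $g\in\mathrm{SL}_2(\Q)$.
\end{enumerate}
\end{theorem}

Thus Statement \ref{st:jeon} holds precisely for $n\le3$. In that range, and for all $n$ in the regular case, it is enough that no two cusp shapes lie in one $\mathrm{SL}_2(\Q)$-orbit.

Exceptional pairs do occur. Section \ref{sec:example} gives a $3$-cusped manifold with such a pair and with $\kappa=\infty$, so \eqref{eq:kappa} needs some assumption on the shapes. We do not decide whether the implication $\X^{oa}=\emptyset\Rightarrow\kappa(\M)<\infty$ needs one. For $n=2$ this is Jeon's question whether an exceptional pair can occur, without isolation, in a manifold with no other cusp.

\subsection{Remarks on the proof strategy}
The evenness of the potential and Rado's theorem are both used in \cite{J2}. We apply them to a single Jacobian determinant and split it according to parity, which avoids parametrizing the anomalous subvarieties.

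The examples are Dehn fillings of the fundamental shadow links of Costantino and Thurston \cite{CT}. As in \cite{NR}, we control the interaction of cusps by separating them with surfaces that have no moduli of their own. We arrange that $n$ cusps interact only through $k-1$ further cusps, and then fill the latter. This destroys all isolation of order below $k$, while the interaction still has rank at most $k-1$.

\section{Background}

\subsection{Holonomy variety}\label{sec:hol}
Choose a meridian and longitude on each cusp so that $\im\tau_i>0$. The deformations of the complete structure form a smooth germ $\log\X$ with coordinates $u$. Its image under $(e^{u_i},e^{v_i})_{i\in[n]}$ is Zariski dense in $\X$, an irreducible $n$-dimensional variety defined over $\overline\Q$. By Neumann and Zagier \cite{NZ}, $v_i=\frac12\partial\Phi/\partial u_i$ for a holomorphic $\Phi$ that is even in each variable. Thus
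\[
v_i=u_i\tau_i(u),\qquad \tau_i(u)=\tau_i+\sum_j c_{ij}u_j^2+O(|u|^4),
\]
where $\tau_i(u)$ is even in each variable and the matrices $J$ and $C=(c_{ij})$ are symmetric. We use three immediate consequences.
\begin{itemize}
\item[(P1)] $J[I,K]$ is odd in $u_j$ if $j$ lies in the symmetric difference $I\triangle K$, and even in $u_j$ otherwise.
\item[(P2)] On $u_j=0$, the $j$-th row and column of $J$ vanish, except for $J_{jj}=\tau_j(u)$.
\item[(P3)] If $A,B$ are disjoint of size $k$, the part of $J[A,B]$ of degree $2k$ is $2^kC[A,B]\prod_{j\in A\cup B}u_j$. So $A$ and $B$ are not isolated if $C[A,B]\ne0$.
\end{itemize}

Call a holomorphic germ \emph{algebraic} if it is algebraic over $\Q(e^{u_1},\dots,e^{u_n})$. Derivatives of algebraic germs are algebraic. So are their restrictions to $u_j=0$: divide a polynomial relation by the largest possible power of $e^{u_j}-1$, then restrict. Hence the $e^{v_i}$, the entries of $J$, and their restrictions to coordinate subspaces are algebraic.

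We define $\X_E$ as the Zariski closure of the germ $(e^{u_i},e^{v_i})_{i\in E}$ restricted to $u_j=0$ ($j\notin E$). It is irreducible of dimension $|E|$, and its potential is the restriction of $\Phi$.

We use Thurston's Dehn filling theorem in the following form \cite{Thu,NZ}. Fill some cusps $j$ along the slopes $(p_j,1)$, with all $p_j$ large. The result is hyperbolic. Its germ $\log\X$ is obtained by solving
\[
p_ju_j+v_j=2\pi\ii
\]
for those $u_j$, near $0$, and substituting into the remaining $v_i$.

\subsection{Anomalous subvarieties on holonomy varieties}
Let $V_i=\Q u_i\oplus\Q v_i$ and $V=\bigoplus V_i$. Elements of $V$ restrict to functions on $\log\X$. The \emph{rank} of a subspace $U\subset V$ at a point is the dimension of the span of their differentials there. Let $r(U)$ be the generic rank. The following criterion is standard; compare \cite{BMZ}.

\begin{lemma}\label{lem:criterion}
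The following are equivalent:
\begin{enumerate}
\item[(a)] $\X^{oa}=\emptyset$;
\item[(b)] $r(U)<\min(n,\dim U)$ for some $U\subset V$;
\item[(c)] $r(W)<n$ for some $W\subset V$ of dimension $n$.
\end{enumerate}
Moreover, $\X$ is regularly degenerate if and only if $W$ in {\rm(c)} can be chosen of rank $n-1$ at the origin.
\end{lemma}

\begin{proof}
An integral basis of $U$ defines a monomial map on $\X$. Its fibres are the intersections of $\X$ with the cosets of a subgroup of codimension $\dim U$, and all algebraic subgroups arise in this way. Every component of a fibre has dimension at least $n-r(U)$, with equality away from a proper closed subset of $\X$. So (b) implies (a). If (b) fails, the anomalous subvarieties lie in countably many proper closed subsets, which cannot cover $\X$.

Clearly (c) implies (b). Given $U$ as in (b), take a point where its rank is $r=r(U)$. Choose $r+1$ independent forms in $U$ of rank $r$ there, and add $n-1-r$ coordinates $u_j$ that raise the rank at this point to $n-1$. These $n$ forms are independent and span a space $W$ as in (c). If $U$ has constant rank, the point may be taken to be the origin. Conversely, a space as in (c) of rank $n-1$ at the origin has constant rank nearby.
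\end{proof}

Write a basis of $W$ as the entries of $\mathbf au+\mathbf bv$, where $(\mathbf a\,|\,\mathbf b)$ is a rational $n\times2n$ matrix of rank $n$. Then (c) reads
\begin{equation}\label{eq:det}
\det(\mathbf a+\mathbf bJ)\equiv0.
\end{equation}

\section{Main Result I}

\subsection{Preliminary lemma}
Index the columns of $(\mathbf a\,|\,\mathbf b)$ by the coordinates $u_i,v_i$, so that each cusp owns two columns. A set $\mathcal B$ of $n$ columns is described by three disjoint sets of cusps. It contains both columns of the cusps in $A(\mathcal B)$, neither column of those in $B(\mathcal B)$, only $v_i$ for $i\in S(\mathcal B)$, and only $u_i$ for the remaining cusps. Note that $|A(\mathcal B)|=|B(\mathcal B)|$.

\begin{lemma}\label{lem:rado}
Let $k$ be the minimum of $|B(\mathcal B)|$ over the sets $\mathcal B$ of columns that are bases of $\Q^n$. There is $T\subset[n]$ such that every basis attaining this minimum satisfies $B(\mathcal B)\subset T$ and $A(\mathcal B)\cap T=\emptyset$.
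\end{lemma}

\begin{proof}
Every independent set of columns extends to a basis. So the largest number of independent columns owned by distinct cusps is $n-k$. By Rado's theorem \cite{Rado}, in its defect form, this number equals
\[
\min_{T\subset[n]}\bigl(\rho(T)+n-|T|\bigr),
\]
where $\rho(T)$ is the rank of the columns owned by $T$. Choose $T$ with $\rho(T)=|T|-k$. A basis contains $|T|+|A(\mathcal B)\cap T|-|B(\mathcal B)\cap T|$ columns owned by $T$, and this is at most $|T|-k$. When $|B(\mathcal B)|=k$, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:I}}
(1) Apply the Cauchy--Binet formula to \eqref{eq:det}. With $\det\mathcal B\in\Q$ the determinant of the columns $\mathcal B$, we get
\begin{equation}\label{eq:CB}
\sum_{\mathcal B}\pm\det\mathcal B\cdot J\bigl[A(\mathcal B)\cup S(\mathcal B),\,B(\mathcal B)\cup S(\mathcal B)\bigr]=0.
\end{equation}
Fix a basis attaining the minimum in Lemma \ref{lem:rado}, let $A,B$ be its first two sets, and put $E=A\cup B$. Take the part of \eqref{eq:CB} that is odd in the variables indexed by $E$ and even in the others. By (P1), it consists of the terms with $A(\mathcal B)\cup B(\mathcal B)=E$.

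If such a term has $\det\mathcal B\ne0$, then $\mathcal B$ also attains the minimum. The lemma gives $B(\mathcal B)=E\cap T=B$ and $A(\mathcal B)=A$. Therefore
\begin{equation}\label{eq:relation}
\sum_{S\subset[n]\setminus E}t_S\,J[A\cup S,B\cup S]=0,\qquad t_S\in\Q.
\end{equation}
Each $t_S$ comes from a single $\mathcal B$, and the basis we fixed gives a nonzero one.

(2) Set $u_j=0$ for $j\notin E$ in \eqref{eq:relation}. By (P2) it becomes
\[
J[A,B]\cdot\sum_S\pm t_S\prod_{j\in S}\tau_j(u)=0.
\]
Rational independence makes the second factor nonzero at the origin. So $J[A,B]$ vanishes on this subspace. In particular $A\ne\emptyset$, and $\kappa(\M)\le|A|\le n/2$.

Lemma \ref{lem:criterion} and the argument just given apply equally to each $\X_{E'}$. Thus $\X_{E'}^{oa}=\emptyset$ implies $2\kappa(\M)\le|E'|$. Conversely, suppose $A$ and $B$ are isolated. On $\X_{A\cup B}$ the forms $u_a,v_a$ ($a\in A$) have Jacobian $\pm J[A,B]=0$, so $\X_{A\cup B}^{oa}=\emptyset$. This proves \eqref{eq:kappa}.\qed

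\subsection{Application of Theorem \ref{thm:I}}
The quadratic part of $J$ depends only on $C$. It is
\[
\dot J_{ij}=2c_{ij}u_iu_j+\delta_{ij}\sum_l c_{il}u_l^2 .
\]

\begin{corollary}\label{cor:test}
Suppose that for all disjoint $A,B$ with $|A|=|B|\ge0$, the polynomials $\dot J[A\cup S,B\cup S]$, $S\subset[n]\setminus(A\cup B)$, are linearly independent over $\C$. Then $\X^{oa}\ne\emptyset$. This condition defines a nonempty Zariski open set of symmetric matrices $C$.

If the cusp shapes are rationally independent, it suffices that $C[A,B]\ne0$ for all such $A,B$.
\end{corollary}

\begin{proof}
By multilinearity, the family \eqref{eq:family} and the corresponding minors of $J-J(0)$ differ by an invertible triangular transformation with constant coefficients. The latter minors have the given polynomials as lowest order terms, so they are independent. Now apply Theorem \ref{thm:I}(1).

The condition is clearly open. Choose a symmetric $C'$ with all $C'[A,B]\ne0$, and put $C=I+\varepsilon C'$. As $\varepsilon\to0$,
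\[
\varepsilon^{-|A|}\dot J[A\cup S,B\cup S]\longrightarrow\pm2^{|A|}3^{|S|}C'[A,B]\prod_{j\in A\cup B}u_j\prod_{j\in S}u_j^2 .
\]
These limits are independent, so the open set is nonempty. The last assertion follows from (P3) and Theorem \ref{thm:I}(2).
\end{proof}

For $n=2$ the condition is $c_{12}\ne0$ and $9c_{11}c_{22}\ne c_{12}^2$. The second inequality is the one in \cite[Corollary 5.2]{J2}.

\section{Main Result II}

\subsection{Preliminary propositions}\label{sec:blocks}
We recall the fundamental shadow links \cite{CT,Cos}, following \cite[\S2.4]{WY}. Double a truncated tetrahedron along its four hexagons and remove its six edges. The result is a block bounded by four thrice-punctured spheres, one for each vertex. Take finitely many blocks and glue all their spheres in pairs to obtain a connected oriented manifold. For each pair, any bijection between the punctures may be prescribed. The manifold is hyperbolic, and its cusps correspond to the cycles into which the edges join.

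Give all edges of the cycle $a$ a small dihedral angle $\theta_a>0$, and realize each tetrahedron as a truncated hyperideal one. This gives a cone structure near the complete structure. For suitable longitudes its holonomies are \cite[\S2.4]{WY}
\begin{equation}\label{eq:FSL}
u_a=2\ii\,\theta_a,\qquad v_a=r_au_a-\sum_{e\in a}\ell_e,
\end{equation}
where $r_a\in\frac12\mathbb Z$ is constant and $\ell_e$ is the length of the edge $e$. By analytic continuation these formulas describe $\log\X$.

Let $G$ be the Gram matrix of one tetrahedron, with diagonal entries $1$ and off-diagonal entries $-\cos\theta_e$. For a vertex $x$, let $G_x$ be the submatrix of the three faces at $x$. The length of an edge $e$ from $x$ to $y$ is the distance between two truncating planes. By Jacobi's identity for the cofactors of $G$, it satisfies
\begin{equation}\label{eq:length}
\sinh^2\ell_e=\frac{-\det G\,\sin^2\theta_e}{\det G_x\,\det G_y}.
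\end{equation}
At $\theta=0$ we have $\det G=-16$ and $\det G_x=-4$, and the off-diagonal entries of $G^{-1}$ and $G_x^{-1}$ are $-\frac14$ and $-\frac12$. So, up to terms of order four,
\[
\det G=-16\Bigl(1-\tfrac14\sum_f\theta_f^2\Bigr),\qquad
\det G_x=-4\Bigl(1-\tfrac12\sum_{f\ni x}\theta_f^2\Bigr).
\]
Writing $\bar e$ for the edge opposite to $e$, we obtain
\begin{equation}\label{eq:expand}
\frac{\ell_e}{\theta_e}=1+\frac{\theta_e^2}{24}+\frac18\Bigl(\sum_{f\text{ adjacent to }e}\theta_f^2-\theta_{\bar e}^2\Bigr)+O(|\theta|^4).
\end{equation}

\begin{proposition}\label{prop:graph}
Let $\Gamma$ be a finite connected graph without loops and with at least two vertices, having $\mu_{ab}$ edges between $a$ and $b$. There is a hyperbolic $3$-manifold whose cusps are the vertices of $\Gamma$, such that
\[
\tau_a(u)=r_a+\sum_{b:\ \mu_{ab}>0}f_{ab}(u_a,u_b),\qquad c_{ab}=\gamma\mu_{ab}\quad(a\ne b),
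\]
for some holomorphic germs $f_{ab}$. Here $\gamma=-9\ii/64$.
\end{proposition}

\begin{proof}
For each edge of $\Gamma$, with ends $a$ and $b$, take three tetrahedra with labelled edges. In $\Delta_1$ and $\Delta_2$, label the three edges at one vertex by $b$ and the others by $a$. In $\Delta_3$, label one edge by $b$ and the others by $a$. Then $\Delta_1$ and $\Delta_2$ each have three vertices of type $aab$, and $\Delta_3$ has two. Pair one of those of $\Delta_3$ with one of $\Delta_1$, and the other with one of $\Delta_2$. Pair the remaining two of $\Delta_1$ with those of $\Delta_2$.

The resulting unit has two free vertices of type $aaa$ and two of type $bbb$. For each vertex $a$ of $\Gamma$, join the units at $a$ in a ring along their free vertices of type $aaa$. If there is only one such unit, pair these two vertices with each other.

Among all label-preserving bijections of punctures for these pairs, choose ones that minimize the number of cycles. Two edges of a tetrahedron with the same label and a common vertex then lie in one cycle. Otherwise, transposing them in the gluing at that vertex would merge two cycles. In each tetrahedron the edges labelled $a$ form a connected graph, and the tetrahedra containing this label are connected through spheres with a puncture labelled $a$. So each label forms exactly one cycle.

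By \eqref{eq:FSL}, $\tau_a(u)=r_a+\frac{\ii}{2}\sum_{e\in a}\ell_e/\theta_e$. This has the stated form because each tetrahedron carries only two labels. Count pairs of an $a$-edge and a $b$-edge with weight $+1$ if adjacent and $-1$ if opposite. The total is $6-3$ in each of $\Delta_1,\Delta_2$ and $4-1$ in $\Delta_3$, hence $9$ per unit. Since $\theta_b^2=-u_b^2/4$, formula \eqref{eq:expand} gives $c_{ab}=\frac{\ii}{2}\cdot\frac98\cdot(-\frac14)\mu_{ab}$.
\end{proof}

The next proposition provides rational independence. It rests on the growth of trace field degrees under Dehn filling, observed by Hodgson and by Long and Reid \cite{LR}. We include the short argument that we need.

\begin{proposition}\label{prop:fill}
Let $\N$ be a hyperbolic $3$-manifold with cusps $0,1,\dots,m$, and let $\N_p$ be its $(p,1)$-filling on cusp $0$. Let $f_1,\dots,f_l$ be monomials in the germs $\tau_i(u_0,0,\dots,0)$, $i\ge1$, that are linearly independent over $\Q$. For all large $p$, the same monomials in the cusp shapes of $\N_p$ are linearly independent over $\Q$.
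\end{proposition}

\begin{proof}
Keep cusps $1,\dots,m$ complete. By (P2) and Section \ref{sec:hol}, the germs $e^{u_0},f_1,\dots,f_l$ generate a field of transcendence degree $1$ over $\Q$. They therefore parametrize a branch of a $\Q$-irreducible affine curve $Z$, of degree $\delta$ say. A nontrivial rational hyperplane $\sum t_jf_j=0$ does not contain $Z$. So it meets $Z$ in a Galois-stable set of at most $\delta$ points.

Let $x_p,y_p$ be the values of $e^{u_0},e^{v_0}$ at the filling point of $\N_p$. If the conclusion fails for $p$, then $x_p$ has degree at most $\delta$. On the other hand, $y_p=x_p^{-p}$, and $(x_p,y_p)$ is a zero of a fixed irreducible polynomial in $\mathbb Z[x,y]$ that involves $y$. The logarithmic Weil height thus satisfies
\[
p\,\mathrm{ht}(x_p)=\mathrm{ht}(y_p)\le c\,(\mathrm{ht}(x_p)+1)
\]
with $c$ independent of $p$, so $\mathrm{ht}(x_p)$ is bounded. By Northcott's theorem, the $x_p$ of degree at most $\delta$ take finitely many values. Since $x_p\to1$ and $x_p\ne1$, the conclusion fails for only finitely many $p$.
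\end{proof}

\subsection{Proof of Theorem \ref{thm:II}}
Fix $d\ge1$. Let $\Gamma$ have vertices $i$ and $i'$ for $1\le i\le n$, and $j^*$ for $1\le j\le d$. Join $i$ to $i'$ by one edge, and $i$ to $j^*$ by $i^j$ edges. All minors of the $n\times d$ matrix $\mu=(i^j)$ are generalized Vandermonde determinants, hence positive. Let $\N$ be the manifold given by Proposition \ref{prop:graph}. Write $z_j,w_j$ for the coordinates $u,v$ of the cusp $j^*$, and $u=(u_1,\dots,u_n)$.

\medskip\noindent\emph{Step 1: filling the cusps $i'$.}
The filling equation of $i'$ involves only $u_{i'}$ and $u_i$, so it makes $u_{i'}$ a function of $u_i$. In particular, the shape of cusp $i$ after these fillings depends only on the slope on $i'$.

As $c_{ii'}\ne0$, this shape is a nonconstant function of $u_{i'}$, and its powers are linearly independent. By Proposition \ref{prop:fill}, we can make the degree of $\tau_i$ over $\Q$ as large as we wish. Choose the slopes in turn so that $\tau_i\notin\Q(\tau_1,\dots,\tau_{i-1})$ for each $i$.

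In the filled manifold $\N'$, the shapes $\tau_1,\dots,\tau_n$ are rationally independent. For $i\in[n]$, the function $\tau_i(u,z)$ depends only on $u_i$ and $z$. The coefficients $c_{ij^*}=\gamma\mu_{ij}$ are unchanged.

\medskip\noindent\emph{Step 2: filling the cusps $j^*$.}
Let $\M$ be obtained from $\N'$ by $(p_j,1)$-filling on each $j^*$. The equations
\begin{equation}\label{eq:filling}
p_jz_j+w_j(u,z)=2\pi\ii\qquad(1\le j\le d)
\end{equation}
have a solution $z=\zeta(u)$, which is even in each $u_i$. The functions $\tau_i(u)$ of $\M$ are $\tau_i(u,\zeta(u))$. We claim that $\kappa(\M)>d$ once all $p_j$ exceed some $p_0$.

Below, $o(1)$ refers to $\min_j p_j\to\infty$. Put $\Lambda=\diag(p_j)$ and $s=\zeta(0)$. Then $s_j=2\pi\ii\,p_j^{-1}(1+o(1))$. Let $\mu_b$ be the $b$-th row of $\mu$, and let $\zeta_b\in\C^d$ be the coefficient of $u_b^2$ in $\zeta$. Comparing coefficients of $u_b^2$ in \eqref{eq:filling} gives
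\[
\Bigl(\Lambda+\frac{\partial w}{\partial z}(0,s)\Bigr)\zeta_b=-\diag(s)\bigl(\gamma\mu_b+o(1)\bigr)^T.
\]
The inverse of the matrix on the left is $\Lambda^{-1/2}(I+o(1))\Lambda^{-1/2}$. By evenness,
\[
\frac{\partial\tau_a}{\partial z_j}(0,s)=2s_j\bigl(\gamma\mu_{aj}+o(1)\bigr).
\]
For $a\ne b$, the function $\tau_a$ depends on $u_b$ only through $\zeta$. Hence, off the diagonal, the matrix $C$ of $\M$ agrees with a matrix of the form
\[
8\pi^2\gamma^2\,(\mu+o(1))\,D\,(I+o(1))\,D\,(\mu+o(1))^T,\qquad D=\Lambda^{-3/2}.
\]

Let $A,B\subset[n]$ be disjoint of size $r$, with $1\le r\le d$. By Cauchy--Binet,
\[
C[A,B]=(8\pi^2\gamma^2)^r\sum_{R,R'}D_RD_{R'}\bigl(\delta_{RR'}\,\mu[A,R]\,\mu[B,R]+o(1)\bigr),
\]
where $R,R'$ run over the $r$-element subsets of $[d]$ and $D_R=D[R,R]>0$. The main terms are positive, and their sum is at least $\max_RD_R^2$. The error is $o(\max_RD_R^2)$. So $C[A,B]\ne0$ when all $p_j$ are large, and (P3) proves the claim.

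\medskip\noindent\emph{Step 3: choosing the slopes.}
Choose $p_1,\dots,p_d>p_0$ one after another. At each stage, apply Proposition \ref{prop:fill} to the products $\prod_{i\in S}\tau_i$, $S\subset[n]$. They are independent as germs because their values at the origin are independent. So $\M$ has rationally independent cusp shapes. Letting $p_d\to\infty$ gives infinitely many manifolds, since their volumes approach their limit strictly from below \cite{Thu,NZ}.

For $d\ge n/2$ we get $\kappa(\M)=\infty$, and then $\X^{oa}\ne\emptyset$ by Theorem \ref{thm:I}(2).

Now let $d=k-1$, and let $A,B\subset[n]$ be disjoint of size $k$. On $\log\X$, the $2k$ forms $u_a,v_a$ ($a\in A$) are functions of the $2k-1$ quantities $u_a$ ($a\in A$) and $\zeta(u)\in\C^{k-1}$. Their span $U$ therefore satisfies
\[
r(U)\le2k-1<2k=\min(n,\dim U).
\]
Thus $\X^{oa}=\emptyset$ by Lemma \ref{lem:criterion}. The same rank bound gives $J[A,B]\equiv0$, so $\kappa(\M)=k$.\qed

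\medskip\noindent\textbf{Remark.}
Since the minors of order $k-1$ do not vanish, the general fibre of the map defined by $U$ has codimension exactly $2k-1$. The fibre through the complete structure is $\{u_a=0:a\in A\}$, of codimension $k$. This is the jump mentioned in the introduction.

\section{Main Result III}

\subsection{Verification of Theorem \ref{thm:III}}
Give $V$ the alternating form for which the $V_i$ are mutually orthogonal and $\langle u_i,v_i\rangle=1$. Put $e_i=v_i-\tau_iu_i$. The span $N\subset V_\C$ of the $e_i$ consists of the forms whose differential vanishes at the origin. We have $N^\perp=N$ and $\langle\bar e_i,e_i\rangle=2\ii\im\tau_i$.

Let $W$ be as in Lemma \ref{lem:criterion}(c), of rank $n-m$ at the origin, so that $m\ge1$. The spaces $W_\C\cap N$ and $W_\C^\perp\cap N=(W_\C+N)^\perp$ both have dimension $m$. Take $\xi=\sum\alpha_ie_i$ in the first and $\eta=\sum\beta_ie_i$ in the second. As $W$ is rational, $\bar\xi\in W_\C$, and hence
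\begin{equation}\label{eq:herm}
\sum_i\bar\alpha_i\beta_i\im\tau_i=0.
\end{equation}
So the two spaces are orthogonal for a positive definite Hermitian form on $N$, and $2m\le n$. For $n\le3$ this forces $m=1$, which proves (2).

For the rest of the proof assume $m=1$, with $n$ arbitrary. Put $F(Y)=\det(\mathbf a+\mathbf bY)$. The adjugate of $\mathbf a+\mathbf bJ(0)$ is a nonzero matrix $\beta\lambda^T$, where $\beta$ and $\lambda$ span the right and left kernels. With $\alpha=\mathbf b^T\lambda$, the derivative of $F$ at $J(0)$ is
\begin{equation}\label{eq:dF}
Y\longmapsto\alpha^TY\beta.
\end{equation}
The form $\xi=\lambda^T(\mathbf au+\mathbf bv)=\sum\alpha_ie_i$ spans $W_\C\cap N$. Since $\langle xu_i+yv_i,e_i\rangle=x+y\tau_i$, the form $\eta=\sum\beta_ie_i$ spans $W_\C^\perp\cap N$.

\medskip\noindent\emph{Case 1: $\alpha_i\beta_j+\alpha_j\beta_i\ne0$ for some $i\ne j$.}
Say $\{i,j\}=\{1,2\}$, and keep the other cusps complete. By (P2), the only off-diagonal entries of $J$ that can be nonzero are $J_{12}=J_{21}$. So
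\[
0=F(J)=F_0+F_1J_{12}+F_2J_{12}^2,
\]
where the $F_l$ are polynomials in the diagonal entries. The part odd in $u_1$ gives $F_1J_{12}=0$. By \eqref{eq:dF}, the value of $F_1$ at the origin is $\alpha_1\beta_2+\alpha_2\beta_1\ne0$. Hence $J_{12}=0$, and cusps $1$ and $2$ are WGI.

\medskip\noindent\emph{Case 2: $\alpha_i\beta_j+\alpha_j\beta_i=0$ for all $i\ne j$.}
Then
\[
\Bigl(\sum\alpha_ix_i\Bigr)\Bigl(\sum\beta_ix_i\Bigr)=\sum\alpha_i\beta_ix_i^2 .
\]
By \eqref{eq:herm}, the two factors are not proportional. So this quadratic form has rank $2$ and involves exactly two variables, say $x_1,x_2$. Thus $\alpha$ and $\beta$ are supported on $\{1,2\}$, with $\alpha_1\alpha_2\ne0$ and $(\beta_1,\beta_2)$ proportional to $(\alpha_1,-\alpha_2)$. Equation \eqref{eq:herm} becomes
\begin{equation}\label{eq:area}
|\alpha_1|^2\im\tau_1=|\alpha_2|^2\im\tau_2 .
\end{equation}

Let $\Sigma$ be the projection of $W$ to $V_1\oplus V_2$. Then $\Sigma_\C$ contains the independent vectors $\xi,\bar\xi$ and is orthogonal to the independent vectors $\eta,\bar\eta$. Hence $\Sigma_\C$ is spanned by $\xi,\bar\xi$, and so $\Sigma\subset W$. It follows that
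\[
W=\Sigma\oplus K,\qquad K\subset V_3\oplus\dots\oplus V_n .
\]
The plane $\Sigma$ is the graph of the rational isomorphism $V_1\to V_2$ that sends $\alpha_1e_1$ to $\alpha_2e_2$. By \eqref{eq:area}, this map preserves the alternating form. So $\Sigma$ has a basis $u_1+\tilde u_2$, $v_1+\tilde v_2$, where $(\tilde u_2,\tilde v_2)=(u_2,v_2)g$ with $g\in\mathrm{SL}_2(\Q)$.

Where cusps $3,\dots,n$ are complete, the Jacobian matrix of $\Sigma\oplus K$ is block diagonal by (P2). The block of $K$ is invertible near the origin, because $W_\C\cap N=\C\xi$ meets $K_\C$ trivially. So the Jacobian of $\Sigma$ with respect to $u_1,u_2$ vanishes there. As $d(u_1+\tilde u_2)\ne0$, we obtain $v_1+\tilde v_2=h(u_1+\tilde u_2)$ for a holomorphic $h$. Replacing $u_2$ by $-u_2$ gives the equation with minus signs. Thus cusps $1$ and $2$ form an exceptional pair, and (1) is proved.

\medskip
Finally, let $n=3$ and $\X^{oa}=\emptyset$. In Case 2, $K$ is spanned by a form $w=pu_3+qv_3$. The differentials of $u_1+\tilde u_2$ and $w$ are independent and $r(W)=2$. So $v_1+\tilde v_2=h(u_1+\tilde u_2,w)$, and the other sign follows as before.

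In Case 1, take the part of \eqref{eq:CB} that is odd in $u_1,u_2$ and even in $u_3$. As $J$ is symmetric, it reads
\[
pJ_{12}+q(J_{12}J_{33}-J_{13}J_{23})=0,\qquad p,q\in\Q,
\]
and $p+q\tau_3=\alpha_1\beta_2+\alpha_2\beta_1\ne0$. The left side is the Jacobian of $u_1,v_1,w$, where $w=pu_3+qv_3$. Since $du_1$ and $dw$ are independent, $v_1=h(u_1,w)$.

Conversely, either alternative in (3) gives three independent rational forms of rank $2$. So $\X^{oa}=\emptyset$ by Lemma \ref{lem:criterion}.\qed

\subsection{An exceptional pair}\label{sec:example}
Label two adjacent edges of a tetrahedron by $1$ and $2$, and the other four by $3$. Take two copies and pair corresponding vertices, using label-preserving bijections that minimize the number of cycles. As in Proposition \ref{prop:graph}, we obtain a manifold $\M$ with one cusp for each label. In each tetrahedron, the weighted counts for the pairs of labels $12$, $13$ and $23$ are $1$, $2$ and $2$. So $c_{12},c_{13},c_{23}$ are nonzero by \eqref{eq:expand}, and $\kappa(\M)=\infty$.

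Now keep cusp $3$ complete. Then $\det G=-4(1+\cos\theta_1)(1+\cos\theta_2)$. At the two ends of edge $1$, the determinant $\det G_x$ equals $-(\cos\theta_1+\cos\theta_2)^2$ and $-(1+\cos\theta_1)^2$. With $\theta_\pm=(\theta_1\pm\theta_2)/2$, formula \eqref{eq:length} gives
\[
\sinh\ell_1=\frac{4\sin(\theta_1/2)\cos(\theta_2/2)}{\cos\theta_1+\cos\theta_2}=\frac{\sin\theta_++\sin\theta_-}{\cos\theta_+\cos\theta_-}.
\]
Define $\psi$ near $0$ by $\sinh\psi(t)=\tan t$ and $\psi(0)=0$. The addition formula gives $\ell_1=\psi(\theta_+)+\psi(\theta_-)$, and by symmetry $\ell_2=\psi(\theta_+)-\psi(\theta_-)$. Put $\tilde v_2=v_2+(r_1-r_2)u_2$. By \eqref{eq:FSL},
\[
v_1\pm\tilde v_2=r_1(u_1\pm u_2)-4\,\psi\Bigl(\frac{u_1\pm u_2}{4\ii}\Bigr).
\]
So cusps $1$ and $2$ form an exceptional pair. In particular $\X_{\{1,2\}}^{oa}=\emptyset$, although no cusps of $\M$ are isolated of any order.

\end{document}
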